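# A short proof of the Berestycki–Graham–Wei dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Graham and Wei proved that a bistable Dirichlet problem has exactly one positive bounded solution in a Lipschitz epigraph bounded from below. They also proved that, given a nondegenerate ground state, it has uncountably many in a domain of aperture greater than $\pi$. We give short, self-contained proofs of both statements. Uniqueness follows from two elementary lemmas. Multiplicity follows from a conservation law and one fixed point argument, which also covers a larger class of domains.

## 1. Results and background

We study

$$-\Delta u=f(u)\ \text{ in }\Omega\subset\mathbb R^d,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

A *solution* of (1) is a positive bounded $u\in C^2(\Omega)\cap C(\overline\Omega)$, extended by zero outside $\Omega$. Throughout, $f\in C^1([0,\infty))$, $f(0)=0$ and $f'(0)<0$. We use the hypotheses of [BGW].

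- **(B)** For some $\theta\in(0,1)$, $f<0$ on $(0,\theta)\cup(1,\infty)$ and $f>0$ on $(\theta,1)$. Also $f'(\theta)>0>f'(1)$ and $\int_0^1f>0$.
- **(F)** For some $\theta>0$, $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,\infty)$, and $f'(\theta)>0$.
- **(N)** The equation $-\Delta U=f(U)$ has a positive, radial, exponentially decaying solution in $\mathbb R^d$. The bounded kernel of $\Delta+f'(U)$ is spanned by $\partial_1U,\dots,\partial_dU$.

**Theorem A.** *Let $\Omega=\{(x',y):y>\phi(x')\}$, where $\phi$ is globally Lipschitz and bounded from below. Under* (B)*, problem* (1) *has exactly one solution. It satisfies $\partial_yu>0$, and $u(x)\to1$ uniformly as $\operatorname{dist}(x,\Omega^c)\to\infty$. Under* (F)*, there is no solution.*

**Theorem B.** *Let $d\ge2$ and $\alpha>0$. Let $f\in C^{1,\gamma}_{\rm loc}([0,\infty))$, $0<\gamma<1$, satisfy* (N)*. There is $R>0$ such that* (1) *has uncountably many solutions in every locally Lipschitz domain containing*

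$$\mathcal C=\{(x_1,\hat x)\in\mathbb R\times\mathbb R^{d-1}:\ |\hat x|<R+\alpha|x_1|\}.$$

Theorem A is the main theorem of [BGW] (Theorem 1.1), together with its field-type version (Theorem 1.3). We do not need $f'$ to be Hölder continuous.

The cone $\{y>-\alpha|x'|\}$ contains $\mathcal C+Re_d$, so Theorem B implies [BGW, Theorem 1.2]. It also implies [BGW, Theorem 1.4], since $-u+u^p$ satisfies (N) for subcritical $p$ [K, NT]. For $d\geq3$ it covers new domains. One example is the saddle $\{y>|x_2|-|x_1|\}\subset\mathbb R^3$, which contains no half-space.

### Previous proofs

The proof of Theorem A in [BGW] has three stages.

1. Monotonicity is proved by moving planes. This uses generalized principal eigenvalues, a variant of Lieb's localization inequality and a "stable–compact" decomposition. Beuvin, Farina and Sciunzi [BFS] independently proved monotonicity, for more general $f$, through comparison principles on sets of small section.
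2. The limit $1$ comes from a semicontinuity lemma for eigenvalues and the Liouville theorem of Liu, Wang, Wei and Wu [LWWW]. That theorem also allows some degenerate zeros of $f$. Its proof uses a cube decomposition, decay estimates, an iteration on energy growth and a logarithmic cutoff. The limit is made uniform by sliding compactly supported subsolutions.
3. Uniqueness follows from a further sliding argument, as in [BCN1].

The multiplicity proof in [BGW] uses Dancer's periodic solutions [D], sharp asymptotics of the force that the boundary exerts on a spike, and Malchiodi's Lyapunov–Schmidt reduction [M]. I know of no other proof of either result. The recent work [J] concerns positive nonlinearities.

### What is new

For Theorem A we keep the order of the three stages and remove their machinery. One argument handles both reflection and sliding, with no eigenvalues and no narrow-domain principle (Lemma 1). The required Liouville theorem is proved in full by integrating two identities against $e^{-\varepsilon|x|}$ (Lemma 2).

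For Theorem B the construction is different. We place a chain of spikes far from the boundary and prescribe its *tension*, an exactly conserved vector. Errors then cannot accumulate along the chain. We need no periodic solutions, no asymptotics of the boundary force and no linear theory for many spikes.

We do not treat the separate stability theorem of [BGW], or the parameter count and periodic asymptotics of their spike solutions.

### Standard tools

We use interior elliptic estimates and, for nonnegative solutions of $\Delta w+cw=0$ with $c$ bounded, the Harnack inequality, the strong maximum principle and Hopf's lemma [GT].

Let $K$ be the fundamental solution of $-\Delta+1$. A locally Lipschitz domain has a Dirichlet Green function with $0\le G_\Omega(x,\xi)\le K(x-\xi)$. For $\rho\in L^\infty$, the function $G_\Omega\rho$ is continuous on $\mathbb R^d$, vanishes outside $\Omega$, and solves $-\Delta u+u=\rho$ in $\Omega$.

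We also use the Euclidean Omori–Yau principle. Suppose $\zeta\in C^2(D)\cap C(\overline D)$ is bounded, $\zeta\le0$ on $\partial D$, and $\sup\zeta>0$. Then there are points $x_n\in D$ with

$$\zeta(x_n)\to\sup\zeta,\qquad \nabla\zeta(x_n)\to0,\qquad \limsup\Delta\zeta(x_n)\le0. \tag{2}$$

To see this, maximize $\zeta-\frac1n\sqrt{1+|x|^2}$.

## 2. Proof of Theorem A

Put $P(s)=\int_0^sf$ and $h(x)=y-\phi(x')$. In $\Omega$, the height $h$ is comparable to $\operatorname{dist}(x,\Omega^c)$. Fix $\delta,\kappa>0$ such that $f'\le-\kappa$ on $[0,\delta]$ and, under (B), also on $[1-\delta,1]$.

By (2), every solution has $f(\sup u)\ge0$. Hence $\sup u\ge\theta>\delta$, and $u\le1$ under (B).

**Compactness.** Every solution is uniformly continuous on $\mathbb R^d$. Indeed, let $M(r)$ be the supremum of $u$ where $\operatorname{dist}(x,\Omega^c)\le r$. At such a point, $\Omega^c$ fills a fixed fraction $c>0$ of $B_{2r}(x)$. Since $u+C|x|^2$ is subharmonic in $\mathbb R^d$, the mean value inequality gives

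$$M(r)\le(1-c)M(3r)+Cr^2.$$

Thus $M(0+)=0$, and interior estimates give uniform continuity.

Now translate any sequence of boundary points to the origin. Along a subsequence, the domains converge to a Lipschitz epigraph $\Omega_\infty$. The translates of $u$ converge locally uniformly in $\mathbb R^d$ and in $C^2_{\rm loc}(\Omega_\infty)$. The limit is either zero or a solution in $\Omega_\infty$.

### Reflection and sliding

The next lemma combines the Alexandrov–Serrin method of moving planes with the sliding method [BN]. It uses translations as in [BCN1], and the sign of $f'$ near the stable zeros as in [BGW].

**Lemma 1.** *Let $u,v$ be solutions. Consider either of the following cases.*

*(a) $v=u$, and $\tau_t(x',y)=(x',2t-y)$ for $t\in\mathbb R$.*

*(b) Condition* (B) *holds, $v\ge1-\delta$ on $\{h\ge H\}$ for some $H>0$, and $\tau_t(x',y)=(x',y+t)$ for $t>0$.*

*Then, for every $t$, we have $u\le v\circ\tau_t$ on $D_t=\{x\in\Omega:\tau_tx\text{ lies strictly above }x\}$.*

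*Proof.* Call $t$ good if the conclusion holds, and bad otherwise. The good set is closed. We show that it is nonempty and open.

Let $t$ be bad and put $\zeta=u-v\circ\tau_t$. Then $\zeta\le0$ on $\partial D_t$. By (2), there are points where $\zeta>0$, $\Delta\zeta<\kappa\zeta$, and $|\nabla\zeta|$ is arbitrarily small. Since $\Delta\zeta=f(v\circ\tau_t)-f(u)$, the two values $u>v\circ\tau_t$ at such a point cannot both lie in $[0,\delta]$. In case (b), they cannot both lie in $[1-\delta,1]$ either. So these points satisfy

$$u>\delta,\qquad 0<h<\begin{cases}t-\inf\phi&\text{in case (a)},\\ H-t&\text{in case (b)}.\end{cases}\tag{3}$$

In particular, $t$ is good when $t\le\inf\phi$ in case (a), and when $t\ge H$ in case (b).

Suppose that bad values $t_n$ converge to a good value $t$. Choose points $x_n$ as above, with gradients tending to zero. Translate the boundary point vertically below $x_n$ to the origin. The translated points stay bounded by (3). In case (a), so do the heights of the reflection planes. Along a subsequence we obtain limits $\Omega_\infty,u_\infty,v_\infty,x_\infty$, and a common limit $\tau$ of the translated maps $\tau_{t_n}$ and $\tau_t$. Put

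$$D=\{x\in\Omega_\infty:\tau x\text{ lies strictly above }x\},\qquad \zeta_\infty=u_\infty-v_\infty\circ\tau .$$

Since $t$ is good, $\zeta_\infty\le0$ in $D$. Since $u_\infty(x_\infty)\ge\delta$, the point $x_\infty$ lies in $\Omega_\infty$. It lies either in $D$ or on the reflection plane. In both cases $D$ contains the open vertical segment from $0$ to $x_\infty$, and $\tau(0)\in\Omega_\infty$. By the choice of $x_n$,

$$\zeta_\infty(x_\infty)=0,\qquad\nabla\zeta_\infty(x_\infty)=0.$$

In particular $v_\infty(\tau x_\infty)\ge\delta$, so $v_\infty>0$ in $\Omega_\infty$.

In $D$, the function $\zeta_\infty$ solves $\Delta\zeta_\infty+c\zeta_\infty=0$ with $c$ bounded. The strong maximum principle, or Hopf's lemma if $x_\infty$ is on the plane, forces $\zeta_\infty=0$ on the segment. By continuity $\zeta_\infty(0)=0$. But $\zeta_\infty(0)=-v_\infty(\tau(0))<0$, a contradiction. ∎

### The Liouville lemma

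The next statement is a special case of the theorem of [LWWW], and Step 1 adapts their compactness argument. The quotients $\partial_iv/w$ go back to [BCN2, AC]. Step 2 replaces the rest of the proof in [LWWW].

**Lemma 2.** *Assume* (B) *or* (F)*. Let $v\ge0$ be bounded and let $w>0$, with*

$$-\Delta v=f(v),\qquad -\Delta w=f'(v)w\qquad\text{in }\mathbb R^d.$$

*Then either $v\equiv0$, or* (B) *holds and $v\equiv1$.*

*Proof.* Under (B) we have $v\le1$, by (2). Let $J=(\delta,1-\delta)$ under (B) and $J=(\delta,\infty)$ under (F). It suffices to show that the open set $E=\{v\in J\}$ is empty. For then $v\le\delta$ everywhere or, under (B), $v\ge1-\delta$ everywhere. Applying (2) to $v$ or to $1-v$ gives the conclusion.

Subscripts on $v$ denote derivatives. Put

$$\omega=\nabla w/w,\qquad A_{ij}=v_{ij}-v_i\omega_j=w\,\partial_j(v_i/w).$$

By Harnack's inequality and interior estimates, $\nabla v$, $D^2v$ and $\omega$ are bounded and lie in $W^{1,p}_{\rm loc}$ for all $p<\infty$.

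*Step 1. There is $c>0$ such that*

$$\int|A(\xi)|^2e^{-|\xi-x|}\,d\xi\ge c\qquad\text{for all }x\in E.\tag{4}$$

Otherwise, take points $x_n\in E$ at which the integral tends to zero, and pass to a limit of $v(\cdot+x_n)$ and $w(\cdot+x_n)/w(x_n)$. We obtain a pair $(\bar v,\bar w)$ satisfying the hypotheses, with $\bar v(0)\in\overline J$. By Fatou's lemma its matrix $A$ vanishes. Thus $\nabla\bar v=\bar w\,e$ for a constant vector $e$.

If $e=0$, then $\bar v\equiv\theta$ and $-\Delta\bar w=f'(\theta)\bar w$. Since $f'(\theta)>0$, testing against the first Dirichlet eigenfunction of a large ball gives a contradiction.

If $e\ne0$, then $\bar v=V(x\cdot e/|e|)$, where $V$ is bounded, strictly increasing and solves $V''+f(V)=0$. Since $\frac12V'^2+P(V)$ is constant, $V(\pm\infty)$ are distinct zeros of $f$ with the same value of $P$. This is impossible, because $P(\theta)<P(0)$ and, under (B), $P(0)<P(1)$.

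*Step 2.* We have $\Delta v_i=-f'(v)v_i$ and $\operatorname{div}\omega=-|\omega|^2-f'(v)$. Summing over repeated indices gives

$$\partial_j(v_iA_{ij})=|A|^2,\qquad \partial_j(v_iv_{ij})=|D^2v|^2-f'(v)|\nabla v|^2 .$$

Multiply by $\eta=e^{-\varepsilon|x|}$ and integrate by parts. The first identity gives $\int|A|^2\eta\le\varepsilon\int|A||\nabla v|\eta$, and hence

$$\int|A|^2\eta\le\varepsilon^2\int|\nabla v|^2\eta .$$

The second gives

$$-\int f'(v)|\nabla v|^2\eta\le\int\big(\varepsilon|D^2v||\nabla v|-|D^2v|^2\big)\eta\le\frac{\varepsilon^2}4\int|\nabla v|^2\eta .$$

Since $-f'(v)\ge\kappa$ outside $E$, it follows for small $\varepsilon$ that $\int|\nabla v|^2\eta\le C\int_E\eta$.

Finally, integrate (4) against $\eta$ over $E$, using $\eta(x)\le e^{|x-\xi|/2}\eta(\xi)$ for $\varepsilon\le\frac12$. We get

$$c\int_E\eta\le C\int|A|^2\eta\le C'\varepsilon^2\int_E\eta ,$$

with constants independent of $\varepsilon$. For small $\varepsilon$ this forces $E=\emptyset$. ∎

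### Conclusion

**Monotonicity.** Let $u$ be a solution. Lemma 1(a) gives $\partial_yu\ge0$. This derivative solves the linearized equation and is not identically zero, so it is positive.

**The limit.** Suppose $h(x_n)\to\infty$. Along a subsequence, $u(\cdot+x_n)$ and $\partial_yu(\cdot+x_n)/\partial_yu(x_n)$ converge to a pair as in Lemma 2. So the only possible limit points of $u(x_n)$ are $0$ and, under (B), $1$.

The sets $\{h>H\}$ are connected. Hence $u$ tends uniformly to a single one of these values as $h\to\infty$. (This connectedness argument also appears in [BGW, §4].) The value $0$ is impossible, since $u$ is positive and increasing in $y$. Thus there is no solution under (F), and $u\to1$ uniformly under (B).

**Uniqueness.** Lemma 1(b) now applies to any two solutions $u,v$. Letting $t\downarrow0$ gives $u\le v$, and by symmetry $u=v$.

**Existence.** This step is standard. Assume (B), and rescale $x$ so that $f(s)+s$ is nondecreasing on $[0,1]$. Replace $f$ by zero outside $[0,1]$. On a large ball $B\subset\Omega$, minimize $\int_B\big(\frac12|\nabla z|^2-P(z)\big)$ over $H_0^1(B)$. The minimizer solves $-\Delta z=f(z)$ and satisfies $0\le z\le1$. It is nonzero, because $P(1)>0$ gives $\min\{1,\operatorname{dist}(\cdot,\partial B)\}$ negative energy.

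Set $u_0=1$ and $u_{n+1}=G_\Omega(f(u_n)+u_n)$. By induction and the maximum principle, $0\le u_{n+1}\le u_n$, and $u_n\ge z$ in $B$. The limit is nonzero and satisfies $u=G_\Omega(f(u)+u)$. By the strong maximum principle it is a solution. This proves Theorem A. ∎

## 3. Proof of Theorem B

Chains of ground states come from [D, M, BGW]. Inverting a model operator separately on each piece is a familiar gluing device; see [dPKW]. Our conserved tension is analogous to the flux of a constant mean curvature surface [KKS].

Rescale $x$ so that $f'(0)=-1$. Put $g(s)=f(s)+s$ for $s\ge0$ and $g(s)=0$ for $s<0$. Then $g\in C^{1,\gamma}_{\rm loc}(\mathbb R)$ and $g(0)=g'(0)=0$. We will solve $u=G_\Omega\,g(u)$.

Write $\sigma=g(U)$, so that $U=K*\sigma$. The radial function $K$ decreases strictly from $\infty$ to $0$. We use the classical asymptotics

$$K(r)\sim-K'(r)\sim c_d\,r^{-(d-1)/2}e^{-r},\qquad U(r)/K(r)\to m>0\qquad(r\to\infty).\tag{5}$$

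The second statement is [GNN, Theorem 2]. In particular $|\sigma|\le Ce^{-(1+\gamma)|x|}$. Also, for any $1$-Lipschitz $\psi$ and $0<\beta<1$,

$$(K+|\nabla K|)*e^{-\beta\psi}\le C_\beta\, e^{-\beta\psi},\tag{6}$$

because $(K+|\nabla K|)e^{\beta|x|}$ is integrable.

Put $a=1+\gamma/2$ and fix $b<1$ with $(1+\gamma)b>a$. This implies $(2+\gamma)b>2$. Fix $0<\varepsilon\le\frac12\min\{1,\alpha\}$ with $(1+2\varepsilon)b<1$.

Let $X$ be the Banach space with norm $\|q\|=\|e^{a|x|}q\|_{L^\infty(\mathbb R^d)}$. Its closed balls are compact and metrizable in the weak-$*$ topology of $L^\infty$. Define the force between two sources by

$$\langle p,q\rangle=\iint p(x)q(\xi)\nabla K(x-\xi)\,dx\,d\xi=-\langle q,p\rangle\in\mathbb R^d.$$

### One spike and two spikes

**Lemma 3.** *There is a bounded linear map $S:X\to X$, weak-$*$ continuous on balls, such that $q=SN$ satisfies*

$$q-g'(U)\,K*q=N+\mathbf 1_{B_1}\,\lambda\cdot\nabla U\qquad\text{for some }\lambda\in\mathbb R^d.$$

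*Proof.* The map $q\mapsto g'(U)K*q$ is compact on $X$, by (6), the inequality $b+\gamma>a$ and Arzelà–Ascoli. So $\mathcal Lq=q-g'(U)K*q$ is Fredholm of index zero. If $\mathcal Lq=0$, then $K*q$ lies in the bounded kernel of $\Delta+f'(U)$. By (N), the range of $\mathcal L$ therefore has codimension at most $d$.

Since $\nabla U=K*(g'(U)\nabla U)$, we have $\int(\mathcal Lq)\nabla U=0$ for all $q$. On the other hand,

$$\int_{B_1}(\lambda\cdot\nabla U)^2=c_0|\lambda|^2\quad\text{with }c_0>0,\tag{7}$$

because $U$ is radial and, by ODE uniqueness, nonconstant in $B_1$. So the functions $\mathbf 1_{B_1}\partial_iU$ span a complement of the range.

Thus the equation has a unique solution $(q,\lambda)$ with $q$ orthogonal to $\ker\mathcal L$ in $L^2$. It depends boundedly on $N$, by the open mapping theorem. The equation and the orthogonality pass to bounded weak-$*$ limits, so uniqueness gives the continuity. ∎

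**Lemma 4.** *For $|z|\ge1$, we have $|\langle p,q(\cdot-z)\rangle|\le C\|p\|\|q\|K(z)$. Moreover,*

$$\langle\sigma,\sigma(\cdot-z)\rangle=m^2K(z)\big(z/|z|+o(1)\big)\qquad\text{as }|z|\to\infty.$$

*Proof.* The force equals $\int Q(x)\nabla K(x-z)\,dx$, where $Q(x)=\int p(x+\xi)q(\xi)\,d\xi$. For a fixed $a'\in(1,a)$ we have $|Q|\le C\|p\|\|q\|e^{-a'|x|}$. The region $|x-z|<1$ contributes $O(\|p\|\|q\|e^{-a'|z|})$. Elsewhere, (5) gives

$$|\nabla K(x-z)|/K(z)\le C(1+|x|)^{(d-1)/2}e^{|x|}.$$

This proves the bound.

If $|z|\to\infty$ and $z/|z|\to e$, then $K(x-z)/K(z)\to e^{x\cdot e}$ and $\nabla K(x-z)/K(z)\to e^{x\cdot e}e$. Dominated convergence, applied in the same way to $U=K*\sigma$, gives $\int\sigma e^{\pm x\cdot e}=m$. For $p=q=\sigma$, the force divided by $K(z)$ therefore tends to $e\int Qe^{x\cdot e}=m^2e$. ∎

### Chains

Let $r\in(0,1]$ be small and $L$ large, and suppose $\Omega\supset\mathcal C$ with $R\ge L^2$. Constants below depend only on $f,U,d,\alpha$ and the fixed numbers $\gamma,b,\varepsilon$. The notation $o(1)$ refers to $L\to\infty$, uniformly in all other data.

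Our unknown lies in the compact, convex, metrizable product

$$\mathcal K=\big\{(q_k,t_k)_{k\in\mathbb Z}:\ q_k\in X,\ \|q_k\|\le r,\ \ t_k\in\mathbb R^d,\ |t_k-e_1|\le\varepsilon/2\big\},$$

where each $q_k$ carries the weak-$*$ topology. A point of $\mathcal K$ determines links $\ell_k$ and centers $z_k$ by

$$K(\ell_k)\frac{\ell_k}{|\ell_k|}=K(L)\,t_k,\qquad z_0=0,\qquad z_{k+1}=z_k+\ell_k .$$

By (5), for large $L$,

$$\big||\ell_k|-L\big|\le1,\qquad \ell_{k,1}\ge\tfrac34L,\qquad|\hat\ell_k|\le\varepsilon\,\ell_{k,1}.\tag{8}$$

Let $s_k=\frac12(z_{k,1}+z_{k+1,1})$. The slab $\Sigma_k=\{s_{k-1}<x_1<s_k\}$ contains $B_{L/4}(z_k)$. Define

$$\rho_k=\mathbf 1_{\Sigma_k}\,(\sigma+q_k)(\cdot-z_k),\qquad\rho=\sum_k\rho_k,\qquad u=G_\Omega\rho,\qquad v=K*\rho .$$

Our goal is to arrange $\rho=g(u)$.

**Lemma 5.** *The following estimates hold.*

*(i) $|u|+|v|+|\nabla v|\le Ce^{-b|x-z_k|}$ on $\overline{\Sigma_k}$.*

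*(ii) $|u-v|\le Ce^{-c(R+|x|)}$ on $\mathbb R^d$.*

*(iii) $v(\cdot+z_k)=U+K*q_k+o(1)$ in $C^1(B_{L/8})$.*

*Proof.* Let $\psi(x)=\min_j|x-z_j|$ and $\beta=(1+2\varepsilon)b$. Since $|\rho|\le Ce^{-\beta\psi}$, estimate (6) gives $|u|+|v|+|\nabla v|\le Ce^{-\beta\psi}$.

If $x\in\overline{\Sigma_k}$, then $|x_1-z_{k,1}|\le|x_1-z_{j,1}|$ for all $j$. By (8),

$$|\hat z_j-\hat z_k|\le\varepsilon|z_{j,1}-z_{k,1}|\le2\varepsilon|x-z_j|.$$

Hence $|x-z_k|\le(1+2\varepsilon)\psi(x)$, which proves (i).

If $x\notin\Omega$, then $|\hat x|\ge R+\alpha|x_1|$. Since $|\hat z_j|\le\varepsilon|z_{j,1}|$,

$$|\hat x|\le(1+\varepsilon)|x-z_j|+\varepsilon|x_1|\le\tfrac32|x-z_j|+\tfrac12|\hat x|.$$

So $\psi(x)\ge|\hat x|/3\ge c(R+|x|)$, and (ii) holds outside $\Omega$. Inside $\Omega$ we have $\Delta(u-v)=u-v$. For $0<c\le1$, the function $Ce^{-c(R+\sqrt{1+|x|^2})}$ is a supersolution of this equation. Comparison by (2) proves (ii).

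Finally, $\rho(\cdot+z_k)-\sigma-q_k$ is bounded and vanishes on $B_{L/4}$. Convolving with $K$ and $\nabla K$ proves (iii). ∎

### The tension

Let $\Gamma(s)=\int_0^sg$. Define the tension across the hyperplane $x_1=s$ by

$$T(s)=\big\langle\rho\mathbf 1_{x_1<s},\,\rho\mathbf 1_{x_1>s}\big\rangle-e_1\int_{x_1=s}\Gamma(v)-\int_{x_1<s}\big(g(u)-g(v)\big)\nabla v .$$

The first term converges absolutely, because $\nabla K$ is integrable with exponential decay and $\int|\rho(x_1,\hat x)|\,d\hat x\le C$. The other two converge by Lemma 5.

**Lemma 6.** *For $s<s'$ and $k\in\mathbb Z$,*

$$T(s')-T(s)=\int_{s<x_1<s'}\big(\rho-g(u)\big)\nabla v,\tag{9}$$

$$T(s_k)=m^2K(L)\big(t_k+O(r)+o(1)\big).\tag{10}$$

*Proof.* Cut $\rho$ at $x_1=s$ and $x_1=s'$ into three parts $\rho^-,\rho^0,\rho^+$. By antisymmetry, the first term of $T$ changes by

$$\langle\rho^-+\rho^0,\rho^+\rangle-\langle\rho^-,\rho^0+\rho^+\rangle=\langle\rho^0,\rho\rangle=\int_{s<x_1<s'}\rho\nabla v .$$

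By the divergence theorem, the second term changes by $-\int_{s<x_1<s'}g(v)\nabla v$. Adding the change in the third term gives (9).

We turn to (10). The third term of $T(s_k)$ is $O(e^{-cL^2})=o(K(L))$, by Lemma 5(ii).

For the second term, write $(2+\gamma)b=2+2\mu$ with $\mu>0$. On $x_1=s_k$, Lemma 5(i) applies with both $z_k$ and $z_{k+1}$, and one of them is at distance at least $|\ell_k|/2$. Hence

$$|\Gamma(v)|\le C|v|^{2+\gamma}\le Ce^{-(2+\mu)L/2}e^{-\mu|x-z_k|}.$$

So this term is also $o(K(L))$.

The first term is $\sum_{i\le k<j}\langle\rho_i,\rho_j\rangle$. By Lemma 4 and (8), the pairs with $j-i\ge2$ contribute at most $C\sum_{n\ge2}ne^{-3nL/4}=o(K(L))$. Since $\|\rho_j(\cdot+z_j)-\sigma\|\le r+o(1)$, Lemma 4 also gives

$$\langle\rho_k,\rho_{k+1}\rangle=m^2K(\ell_k)\big(\ell_k/|\ell_k|+O(r)+o(1)\big).$$

The definition of $\ell_k$ now yields (10). ∎

### The fixed point

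Put

$$N_k=\big(\mathbf 1_{\Sigma_k}g(u)\big)(\cdot+z_k)-g(U)-g'(U)\,K*q_k,$$

and define $\Phi$ on $\mathcal K$ by

$$q_k\mapsto SN_k,\qquad t_k\mapsto t_k+e_1-\frac{T(s_k)}{m^2K(L)} .$$

**The map preserves $\mathcal K$.** By (6), $|K*q_k|\le Cre^{-b|x|}$. Hence

$$\|g(U+K*q_k)-g(U)-g'(U)K*q_k\|\le Cr^{1+\gamma}.$$

By Lemma 5, the difference $(\mathbf 1_{\Sigma_k}g(u))(\cdot+z_k)-g(U+K*q_k)$ is $O(e^{-(1+\gamma)b|x|})$ everywhere and $o(1)$ on $B_{L/8}$. Since $(1+\gamma)b>a$, it is $o(1)$ in $X$. Therefore

$$\|SN_k\|\le Cr^{1+\gamma}+o(1).$$

By (10), the new $t_k$ lies within $Cr+o(1)$ of $e_1$. Fix $r$ small and then $L_0$ large. For all $L\ge L_0$ we get $\Phi(\mathcal K)\subset\mathcal K$.

**The map is continuous.** Along a convergent sequence in $\mathcal K$, each $z_k$ and $s_k$ converges. Hence each $\rho_k$, and $\rho$ itself, converges weak-$*$. Since the kernels are integrable, $u$, $v$ and $\nabla v$ converge pointwise. The convergence is locally uniform, by interior estimates and the bound $|u|\le CG_\Omega1$. So $N_k$ and $SN_k$ converge weak-$*$.

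Each $\nabla K*\rho_j$ converges in $L^1$ by dominated convergence, so each $\langle\rho_i,\rho_j\rangle$ converges. The uniform bounds in Lemma 5 and in the proof of Lemma 6 then give convergence of $T(s_k)$.

The Schauder–Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. So $\Phi$ has one.

**A fixed point gives a solution.** At a fixed point, $T(s_k)=m^2K(L)e_1$ for every $k$. By Lemma 3, there are $\lambda_k\in\mathbb R^d$ with

$$\rho-g(u)=(\mathbf 1_{B_1}\lambda_k\cdot\nabla U)(\cdot-z_k)\quad\text{in }\Sigma_k .$$

Now (9), Lemma 5(iii) and (7) give

$$0=\lambda_k\cdot\big(T(s_k)-T(s_{k-1})\big)=\int_{B_1}(\lambda_k\cdot\nabla U)\big(\lambda_k\cdot\nabla v(\cdot+z_k)\big)\ge\big(c_0-Cr-o(1)\big)|\lambda_k|^2 .$$

With $r$ small and $L_0$ large, every $\lambda_k$ vanishes. Thus $\rho=g(u)$ and $u=G_\Omega\,g(u)$. In particular $u\in C^2(\Omega)$.

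Where $u<0$ we have $\Delta u=u$, so (2) applied to $-u$ gives $u\ge0$. Also $u\not\equiv0$, since $T\ne0$. By the strong maximum principle, $u$ is a solution of (1).

**Different $L$ give different solutions.** By (9), $T$ is now identically $m^2K(L)e_1$. It is determined by $u$ alone, since $\rho=g(u)$ and $v=K*g(u)$. Hence $u$ determines $L$. Take $R=(L_0+1)^2$ and let $L$ range over $[L_0,L_0+1]$. This proves Theorem B. ∎

## References

[AC] L. Ambrosio, X. Cabré, *Entire solutions of semilinear elliptic equations in $\mathbb R^3$ and a conjecture of De Giorgi*, J. Amer. Math. Soc. 13 (2000).

[BCN1] H. Berestycki, L. Caffarelli, L. Nirenberg, *Monotonicity for elliptic equations in unbounded Lipschitz domains*, Comm. Pure Appl. Math. 50 (1997).

[BCN2] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa (4) 25 (1997), 69–94.

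[BFS] N. Beuvin, A. Farina, B. Sciunzi, *Monotonicity for solutions to semilinear problems in epigraphs*, arXiv:2502.04805.

[BGW] H. Berestycki, C. Graham, J. Wei, *Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains*, arXiv:2502.16780.

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

[D] E. N. Dancer, *New solutions of equations on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa (4) 30 (2001), 535–563.

[dPKW] M. del Pino, M. Kowalczyk, J. Wei, *Concentration on curves for nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 60 (2007).

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981), 369–402.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

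[J] W. Ji, *Uniqueness and nonuniqueness of positive bounded solutions for semilinear Dirichlet problems in epigraphs*, arXiv:2611.40641.

[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

[KKS] N. Korevaar, R. Kusner, B. Solomon, *The structure of complete embedded surfaces with constant mean curvature*, J. Differential Geom. 30 (1989).

[LWWW] Y. Liu, K. Wang, J. Wei, K. Wu, *On Dancer's conjecture for stable solutions with sign-changing nonlinearity*, arXiv:2312.00998.

[M] A. Malchiodi, *Some new entire solutions of semilinear elliptic equations on $\mathbb R^n$*, Adv. Math. 221 (2009), 1843–1909.

[NT] W.-M. Ni, I. Takagi, *Locating the peaks of least-energy solutions to a semilinear Neumann problem*, Duke Math. J. 70 (1993).
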